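\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\gx}{\mathfrak{g}}
\newcommand{\ux}{\mathfrak{u}}
\newcommand{\ax}{\mathfrak{a}}
\newcommand{\nn}{\underline{n}}
\newcommand{\eps}{\epsilon}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\step}{\vskip 3mm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{A short proof of the recursive characterization\\
of tree amplitudes in YM and GR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
N\"utzi and Reiterer defined the tree amplitudes of Yang-Mills theory and
General Relativity as minimal model brackets of a differential graded Lie
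algebra (dgLa), and characterized them by a recursion for their residues.
We give a short, self-contained proof of both existence and uniqueness.
Gauge independence comes from gauge transformations with square-zero
parameters, and factorization from an explicit propagator. For uniqueness we
solve momentum conservation in coordinates adapted to the helicities. The
difference of two solutions is then a polynomial of negative degree.
We need no homological perturbation lemma, no Hartogs extension on singular
varieties and no computer algebra. We also correct the statement in one
degenerate case: for a two-step nilpotent internal Lie algebra, the axioms
on the dgLa do not imply full permutation symmetry.
\end{abstract}

\tableofcontents

%======================================================================
\section{Introduction}

The tree amplitudes of Yang-Mills theory (YM) and General Relativity (GR)
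have two descriptions. They are sums of Feynman graphs, each of which depends
on a gauge. They are also rational functions of complex momenta with simple
poles, whose residues are products of amplitudes with fewer legs.
That the residues determine the amplitudes was suggested in \cite{bcfw} and
made a theorem by N\"utzi and Reiterer \cite{nr}. They call a family with the
right homogeneity, three-leg terms, residues and permutation symmetry a
\emph{recursive amplitude}. Their main result has two halves:
\begin{itemize}
\item A recursive amplitude is unique up to normalization
\cite[Theorem 10.11]{nr}.
\item For every dgLa with a short list of properties, called admissible
below, the minimal model brackets are gauge independent and form a recursive
amplitude \cite[Theorem 10.16]{nr}.
\end{itemize}
We prove these as Theorems \ref{thm:unique} and \ref{thm:exists}, without
using any result of \cite{nr}. The paper has two parts.

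\begin{description}
\item[\textnormal{\emph{Part I, Sections \ref{sec:gauge} and \ref{sec:prop}.}}]
In \cite{nr}, gauge independence is proved by splitting a change of homotopy
into three moves, differentiating, and canceling trees. We show instead that
any two perturbative solutions of the field equation are gauge equivalent.
The optimal homotopies of \cite{nr}, built by a nested use of the homological
perturbation lemma, are replaced by a formula involving the adjugate of a
$2\times2$ matrix.
\item[\textnormal{\emph{Part II, Sections \ref{sec:variety} and \ref{sec:rec}.}}]
In \cite{nr}, the geometry rests on Gr\"obner bases, Cohen-Macaulay rings,
a computer-assisted classification of prime divisors, and Hartogs extension
for a sheaf that is not locally free. We replace these by one observation,
used repeatedly: momentum conservation is a linear equation once one spinor
of each particle is fixed.
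\end{description}

Two comments on scope. First, admissibility is the hypothesis of the theorem.
That YM and GR can be formulated by admissible dgLa is a separate statement
\cite[Theorem 5.1]{nr}, which we do not reprove. Second, the second half above
needs a correction when the internal Lie algebra $\ux$ of YM satisfies
$[[\ux,\ux],\ux]=0$. The term $A''$ in \cite[Remark 10.14]{nr}, asserted there
to be nonzero, then vanishes, and Appendix \ref{app:nil} gives an admissible
dgLa whose brackets lack full permutation symmetry. For such $\ux$ we give a
necessary and sufficient condition, which the actual YM dgLa satisfies. In all
other cases we prove the theorem as stated.
\step

Most ingredients have predecessors. The recursion for currents is due to
Berends and Giele \cite{bg}. Their generating series with square-zero
parameters is the perturbiner of Rosly and Selivanov \cite{rs}, whose
uniqueness modulo gauge transformations is stated in \cite{sel}; see
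\cite{msw,lq} for its relation to minimal models. Our proof of gauge
independence is the usual obstruction argument of deformation theory
\cite{gm}, applied to this series. An explicit propagator for one particular
YM complex is used in \cite{r}. Scaling arguments at three legs and consistency
of residues at four legs go back to \cite{bc}. We follow \cite{nr} in cutting
trees along a line, and in deducing permutation symmetry from the amplitude
with signs ${-}{+}{+}{+}$.

The closest relatives of our uniqueness argument are multi-line shifts.
Cohen, Elvang and Kiermaier \cite{cek} shift all spinors of one chirality and
control infinity by homogeneity alone, which misses some graviton amplitudes.
Cheung, Shen and Trnka \cite{cst} choose the shifted spinor of each particle
according to its helicity, and bound Feynman graphs at infinity. Our
coordinates use their choice of spinors, but we need no shift and no estimate.
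Among recent papers, \cite{li} has a uniqueness statement for six or more legs,
and \cite{sung} treats contact terms by Hartogs extension on a complete
intersection. The contribution of the present paper is the elementary route
through Lemmas \ref{lem:prop}, \ref{lem:polar} and \ref{lem:vanish}, together
with the correction above.

%======================================================================
\section{Overview of the proof}

{\bf Gauge independence.}
The partial sums of trees are the coefficients of a series $u$ that solves
$du=\frac12[u,u]$ in all orders but the last. The amplitude is the
obstruction in the last order. Gauge transformations connect any two such
series and do not change the obstruction.
\step
{\bf Factorization.}
We may therefore use any propagator. The definition of an admissible dgLa
supplies one of the form $s+R\,\delta L/Q$, where $Q$ is the square of the
momentum. On $Q=0$ the map $\delta L$ ends a tree and the map $R$ feeds an
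input into a tree. Hence residues are compositions of amplitudes.
\step
{\bf Uniqueness.}
Each momentum is a product of two spinors, named $x_i$ and $y_i$ according to
the helicity. Amplitudes have negative degree in $y$. Momentum conservation
can be solved for two of the $y_i$, and a function without poles is polynomial
in the others. So a difference of amplitudes that has no poles is zero.

%======================================================================
\section{Preliminaries}

{\bf Varieties.}
We work over $\C$ and use three textbook facts \cite{sh}. In an irreducible
variety, every component of a set cut out by $r$ equations has codimension at
most $r$. The nonempty fibers of a dominant map of irreducible varieties have
dimension at least the difference of the dimensions. On a smooth variety, a
rational function with no pole along any prime divisor is regular.
\step

{\bf Momenta and channels.}
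A momentum is a $2\times2$ matrix $k$, and $Q=\det k$. The Lorentz group
$SL_2\times SL_2$ acts by $k\mapsto gkg'^T$. A nonzero momentum with $Q=0$ is
a product $k=vw^T$ of spinors $v,w\in\C^2$. Given momenta $k_i$, set
$k_J=\sum_{i\in J}k_i$ and $Q_J=\det k_J$. There are always $n\geq2$ inputs
and $N=n+1$ legs. A \emph{channel} is a subset $J$ of $\nn=\{1,\ldots,n\}$ with
$1<|J|<n$, and $J^c$ is its complement in $\{1,\ldots,N\}$. So channels
correspond one-to-one to partitions of the legs into two parts of size at
least two.
\step

{\bf The internal algebra.}
Fix $h=1$ for YM or $h=2$ for GR. For YM, $\ux$ is a finite-dimensional
non-Abelian Lie algebra with an invariant nondegenerate symmetric form
$(-,-)$, and $U(e_1,e_2,e_3)=([e_1,e_2],e_3)$. For GR, $\ux=\C$, and both the
form and $U$ are multiplication. Thus $U$ is alternating for $h=1$ and
symmetric for $h=2$. The form identifies $\ux$ with its dual.
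\step

{\bf Minimal model brackets.}
Let $\gx=\bigoplus_k\gx_k$ be a dgLa graded by momentum, so that
$d\gx_k\subseteq\gx_k$ and $[\gx_k,\gx_{k'}]\subseteq\gx_{k+k'}$.
Let $a_i\in H^1(\gx_{k_i})$ for $i\in\nn$, and suppose that $\gx_{k_J}$ is
acyclic for every channel $J$. Choose cocycles $u_i$ representing the $a_i$.
For every channel choose a \emph{propagator}, meaning a linear map
$G_J:\gx^2_{k_J}\to\gx^1_{k_J}$ with $dG_JF=F$ for all closed $F$.
Any contracting homotopy is an example. Define recursively
\begin{equation}\label{eq:bg}
F_J=\tfrac12\sum_{\emptyset\neq I\subsetneq J}[u_I,u_{J-I}],
\qquad\qquad u_J=G_JF_J\quad\text{for channels $J$.}
\end{equation}
Expanding, $F_{\nn}$ is the sum over all trivalent rooted trees with leaves
$u_1,\ldots,u_n$, with the Lie bracket at each node, and with $G_J$ on the
internal line that has the leaves $J$ below it. The minimal model bracket
$\{a_1,\ldots,a_n\}$ is the class of $F_{\nn}$ in $H^2(\gx_{k_{\nn}})$.\footnote{%
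Conventions for these brackets differ by a sign depending only on $n$. We give
every tree a plus sign, as in the example after \cite[Definition 4.2]{nr}.}
\step

{\bf The helicity complexes.}
Let $\eps=(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix})$, and write $z^m$
for $z^{\otimes m}$ if $z\in\C^2$. The Lorentz equivariant complex $\Gamma_+$ is
\[
S^{2h}\C^2\longrightarrow S^{2h-1}\C^2\otimes\C^2\longrightarrow S^{2h-2}\C^2
\]
in degrees $1,2,3$. Its differential at momentum $k$ is
\[
dz^{2h}=z^{2h-1}\otimes k^T\eps z,\qquad
d(z^{2h-1}\otimes z')=(z^T\eps k\eps z')\,z^{2h-2}.
\]
Replacing $k$ by $k^T$ gives $\Gamma_-$. Set
$\Gamma=(\Gamma_+\oplus\Gamma_-)\otimes\ux$, and write $\Gamma_k$ to display
the momentum. The following is the list of properties in
\cite[Theorem 5.1]{nr}.

\begin{definition}[Admissible dgLa]
A dgLa $\gx$ graded by momentum is admissible if:
\begin{itemize}
\item[(A1)] All $\gx_k$ are identified with one finite-dimensional graded
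space, and the differential and bracket are polynomial in the momenta.
\item[(A2)] For $k\neq0$ there are given isomorphisms
$H(\gx_k)\simeq H(\Gamma_k)$. On a Zariski neighborhood of each $k\neq0$ they
are induced by a homotopy equivalence whose matrix entries are regular
functions. In particular there are regular chain maps $R:\Gamma_k\to\gx_k$ and
$L:\gx_k\to\Gamma_k$ inducing them, and a regular $s$ with $1=RL+ds+sd$.
\item[(A3)] Viewed on $H(\Gamma)$, the bracket with $n$ inputs is homogeneous
of degree $3-2n$ in the momenta. For $n=2$ it is Lorentz invariant, its
components $H^1(\Gamma_\mp)\otimes H^1(\Gamma_\pm)\to H^2(\Gamma_\pm)$ are not
identically zero, and for YM it is a tensor product with the Lie bracket
of $\ux$.
\end{itemize}
\end{definition}

%======================================================================
\section*{Part I}
\addcontentsline{toc}{section}{Part I}
This part shows that any propagator may be used, and then picks a convenient one.

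\section{Sums of trees do not depend on the gauge}\label{sec:gauge}

\begin{theorem}[Gauge independence]\label{thm:gauge}
In \eqref{eq:bg}, the element $F_{\nn}$ is closed, and its class does not
depend on the representatives $u_i$ or on the propagators $G_J$.
\end{theorem}
\begin{proof}
Extend scalars to $\C[t_1,\ldots,t_n]/(t_1^2,\ldots,t_n^2)$ and set
$t_J=\prod_{i\in J}t_i$. For any series $u=\sum_{J\neq\emptyset}t_Ju_J$ with
$u_J\in\gx^1_{k_J}$ set
\[
\Phi(u)=\tfrac12[u,u]-du=\textstyle\sum_J t_J(F_J-du_J).
\]
The Leibniz and Jacobi identities give $d\Phi=-[\Phi,u]$. Hence $dF_J=0$ as
soon as $du_I=F_I$ for all $I\subsetneq J$. By induction, the elements
\eqref{eq:bg} satisfy $du_J=F_J$ for all $J\neq\nn$, and $dF_{\nn}=0$. Taking
$u_{\nn}=0$ we have $\Phi(u)=t_{\nn}F_{\nn}$.

Let $u'$ come from other choices. Let $J\neq\nn$ be a smallest set with
$u_J\neq u'_J$. Then $u'_J-u_J$ is closed, so it equals $d\gamma$ for some
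$\gamma\in\gx^0_{k_J}$. For a channel this holds by acyclicity, and for
$J=\{i\}$ because both terms represent $a_i$. Replace $u$ by
\[
u+t_J(d\gamma-[u,\gamma]).
\]
Since $t_J^2=0$, this changes $\Phi$ by $-t_J[\Phi,\gamma]$, which is zero
because $t_Jt_{\nn}=0$. It makes $u_J=u'_J$, and otherwise affects only the
coefficients of sets strictly containing $J$. After finitely many such steps,
$u$ and $u'$ differ only in the coefficient of $t_{\nn}$. Then
$\Phi(u)-\Phi(u')$ is exact.
\end{proof}

\section{An explicit propagator}\label{sec:prop}

Define $\delta:\Gamma_+^2\to\Gamma_+^1$ by applying the adjugate of $k^T\eps$
to the last tensor factor and then symmetrizing. Do the same for $\Gamma_-$
with $k\eps$. The resulting map $\delta:\Gamma^2\to\Gamma^1$ is linear in $k$
and Lorentz equivariant, and
\begin{equation}\label{eq:delta}
\delta d=Q\qquad\text{on $\Gamma^1$.}
\end{equation}

\begin{lemma}[Homology of one particle]\label{lem:hom}
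If $Q\neq0$ then $\Gamma_k$ is acyclic. If $k=vw^T\neq0$ then
$H^1(\Gamma_+)=\C v^{2h}$ and $H^1(\Gamma_-)=\C w^{2h}$, and $\delta$ induces
an isomorphism $H^2(\Gamma_k)\to H^1(\Gamma_k)$. Its inverse is
$\dot d/\dot Q$, where the dot is any derivative in $k$ with $\dot Q\neq0$.
\end{lemma}
\begin{proof}
Consider $\Gamma_+$ at $k\neq0$. The second differential is onto, since its
image contains $z^{2h-2}$ for general $z$. The Euler characteristic is zero, so
$\dim H^1=\dim H^2$. Now $H^1$ consists of the symmetric tensors whose last
factor lies in $\ker k^T\eps$. This kernel is zero if $Q\neq0$, and is $\C v$
if $k=vw^T$, which gives $H^1$ in both cases. In the second case $\delta$
kills exact elements, by \eqref{eq:delta}. Differentiating $d^2=0$ and
\eqref{eq:delta} shows that for $a\in H^1$ the element $\dot da$ is closed and
$\delta\dot da=\dot Qa$. As $H^2$ is a line, the claim follows.
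\end{proof}

\begin{lemma}[Propagator]\label{lem:prop}
Let $\gx$ be admissible, with $R,L,s$ as in (A2) near a nonzero momentum.
Where $Q\neq0$, a propagator is given by
\begin{equation}\label{eq:prop}
G=s+\frac1Q\,R\,\delta L.
\end{equation}
\end{lemma}
\begin{proof}
If $F$ is closed then $LF=da$ for some $a\in\Gamma^1$, and $\delta LF=Qa$. Hence
$dGF=dsF+R\,da=(ds+RL)F=F$.
\end{proof}

Let $k_1,\ldots,k_n,k_{\nn}$ be nonzero momenta with $Q=0$, and let $Q_J\neq0$
for all channels. For $a_i\in H^1(\Gamma_{k_i})\subseteq\Gamma^1$ take
$u_i=Ra_i$, and set
\begin{equation}\label{eq:B}
\mathcal B(a_1,\ldots,a_n)=\delta\{a_1,\ldots,a_n\}=\delta LF_{\nn}
\;\in\;H^1(\Gamma_{k_{\nn}}).
\end{equation}
By Lemma \ref{lem:hom} this carries the same information as the bracket. It is
symmetric in the inputs, and homogeneous of degree $4-2n=6-2N$.

%======================================================================
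\section*{Part II}
\addcontentsline{toc}{section}{Part II}
This part studies the divisors where poles can occur, and proves the theorem.

\section{The spinor variety and its polar divisors}\label{sec:variety}

Let $v,w$ be $2\times N$ matrices with columns $v_i,w_i$. Set $k_i=v_iw_i^T$ and
\[
Y=Y_N=\{(v,w)\mid k_1+\ldots+k_N=0\}.
\]
Write $\ab{ij}=\det(v_i,v_j)$ and $[ij]=\det(w_i,w_j)$, so that
$Q_{ij}=\ab{ij}[ij]$. On $Y$ we have $Q_J=Q_{J^c}$. For fixed $v$, the equation
of $Y$ says that both rows of $w$ lie in $K=\ker v\subseteq\C^N$.
In this section $N\geq4$.

\begin{lemma}[Irreducibility]\label{lem:irr}
The variety $Y$ is irreducible of dimension $4N-4$. It is smooth where $v$ or
$w$ has rank two, and the remaining points have codimension at least two.
\end{lemma}
\begin{proof}
The locus $\rank v=r$ is a vector bundle with fiber $K\times K$ over the
matrices of rank $r$. It is smooth and irreducible, of dimension $4N-4$,
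$3N-1$, $2N$ for $r=2,1,0$. Since $Y$ is cut out by four equations, no
component has dimension below $4N-4$. So the open locus $r=2$ is dense. A
general point of the locus $r=1$ has $\rank w=2$. Hence the points where both
ranks are below two have dimension at most $3N-2\leq4N-6$.
\end{proof}

In particular, every prime divisor of $Y$ has a local equation at its general
point, and orders of zeros and poles along it are defined.

\begin{lemma}[Polar divisors]\label{lem:polar}
Let $J$ be a channel and $D\subseteq Y$ a prime divisor on which $Q_J$
vanishes. Then:
\begin{itemize}
\item[(a)] $Q_J$ vanishes to first order along $D$.
\item[(b)] None of $k_1,\ldots,k_N,k_J$ vanishes identically on $D$.
\item[(c)] If $N\geq5$ then $J$ is the only channel with $Q_J=0$ on $D$.
\end{itemize}
\end{lemma}
\begin{proof}
After exchanging $v$ and $w$ if necessary, $D$ meets the vector bundle
$\rank v=2$, and we work there. Either $D$ dominates the base, or it is the
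preimage of an irreducible hypersurface. Fix a general $v$ in the image of $D$.
Then $D$ meets the fiber $K\times K$ in codimension at most one. The $\ab{ij}$
with $i<j$ are distinct irreducible polynomials, so at most one vanishes at
$v$. Hence all $v_i$ are nonzero and any three span $\C^2$. Therefore $w_i=0$
has codimension two in the fiber, and $k_i\not\equiv0$ on $D$.

The columns of $k_J$ are the images of the two rows of $w$ under
\[
\varphi_J:K\to\C^2,\qquad
\xi\mapsto\textstyle\sum_{i\in J}\xi_iv_i=-\sum_{i\in J^c}\xi_iv_i.
\]
The image of $\varphi_J$ is $\spn(v_i)_{i\in J}\cap\spn(v_i)_{i\in J^c}$.
There are two cases.
\begin{itemize}
\item \emph{$\varphi_J$ is not onto.}
Then $J$ or $J^c$ is a pair $\{i,j\}$ with $\ab{ij}=0$. So $D$ is the preimage
of the hypersurface $\ab{ij}=0$, and $\ab{ij}$ is a local equation for it. The
other $v_l$ span $\C^2$, so $w_i,w_j$ take arbitrary values on the fiber. Thus
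$[ij]$ and $k_J$ do not vanish on $D$, which gives (a) and (b). For every other
channel $J'$ the map $\varphi_{J'}$ is onto, so $Q_{J'}$ does not vanish on the
fiber. This gives (c).
\item \emph{$\varphi_J$ is onto.}
On the fiber, $Q_J$ is the determinant composed with a surjective linear map.
It defines an irreducible quadric with singular locus
$\{k_J=0\}=\ker\varphi_J\times\ker\varphi_J$. The fiber of $D$ must equal this
quadric. So $D$ has points where $k_J\neq0$ and the derivative of $Q_J$ is
nonzero, which gives (a) and (b). Moreover $D$ dominates the base, so no
$\ab{ij}$ vanishes, and the fiber of $D$ determines $\ker\varphi_J$. The linear
relation among three columns of $v$ lies in $\ker\varphi_J$ exactly when the
three indices all lie in $J$ or all lie in $J^c$. If $N\geq5$ then one side
has at least three elements, so these triples determine the partition. This
gives (c).\qedhere
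\end{itemize}
\end{proof}

Since $k_i=0$ forces $Q_{ij}=0$, part (b) shows that no $k_i$ vanishes on any
prime divisor of $Y$. Given signs $\sigma\in\{+,-\}^N$, we rename the spinors:
\[
(x_i,y_i)=\begin{cases}(w_i,v_i)&\text{if $\sigma_i=+$}\\
(v_i,w_i)&\text{if $\sigma_i=-$}\end{cases}
\]

\begin{lemma}[Vanishing]\label{lem:vanish}
Let $A$ be a rational function on $Y$ with no pole along any prime divisor.
If $A$ is homogeneous of negative degree in $y$, then $A=0$.
\end{lemma}
\begin{proof}
Choose $i\neq j$ with $\sigma_i=\sigma_j$ and set $\Delta=\det(x_i,x_j)$. Where
$\Delta\neq0$, momentum conservation can be solved for $y_i,y_j$ as linear
functions of the other $y_l$. So this dense part of $Y$ is the open set
$\Delta\neq0$ in the affine space with coordinates $x$ and $(y_l)_{l\neq i,j}$.
Write $A$ in lowest terms in these coordinates. As it has no poles, its
denominator is a power of $\Delta$. So $A$ is a polynomial in the $y_l$ of
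negative degree, hence zero.
\end{proof}

%======================================================================
\section{Uniqueness and existence of recursive amplitudes}\label{sec:rec}

We consider families $(A^\sigma)$, indexed by $\sigma\in\{+,-\}^N$ for all
$N\geq3$, of rational functions on $Y_N$ with values in the $N$-linear forms
on $\ux$. Let $N^\pm$ be the number of signs $\pm$ in $\sigma$.

For $N=3$ we have $\ab{12}[12]=0$. So the points with nonzero momenta form two
components: $Y^+$ where the $v_i$ are proportional, and $Y^-$ where the $w_i$
are proportional. A function on $Y_3$ means a function on each.

Let $D$ and $J$ be as in Lemma \ref{lem:polar}. At a general point of $D$ write
$k_J=v_0w_0^T$. For a sign $\zeta$, the product
\[
A^{(\sigma_J,\zeta)}\star A^{(-\zeta,\sigma_{J^c})}
\]
is defined as follows. Evaluate the first factor on the legs in $J$, in
ascending order, followed by $(v_0,-w_0)$. Evaluate the second on $(v_0,w_0)$
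followed by the legs in $J^c$. Then contract the two extra copies of $\ux$.
By Lemma \ref{lem:polar}(a), a factor with three legs is evaluated on exactly
one of $Y^\pm$. By (c), a factor with more legs is evaluated where its own
channels all have $Q\neq0$. By (R1) below, the product does not depend on the
factorization of $k_J$.

\begin{definition}[Recursive amplitude]\label{def:rec}
A recursive amplitude is a family $(A^\sigma)$ with these properties:
\begin{itemize}
\item[(R1)] For each $i$, the substitution
$(x_i,y_i)\mapsto(\lambda x_i,\lambda^{-1}y_i)$ multiplies $A^\sigma$ by
$\lambda^{2h}$. The substitution $y\mapsto\lambda y$ multiplies it by
$\lambda^{6-2N-2h}$.
\item[(R2)] There are constants $c_\pm\neq0$ such that the following holds for
$N=3$. On $Y^+$, $A^\sigma=0$ unless $N^-=1$, and then $A^\sigma=c_+[12]^hU$ at
points with $v_1=v_2=v_3$. On $Y^-$, $A^\sigma=0$ unless $N^+=1$, and then
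$A^\sigma=c_-\ab{12}^hU$ at points with $w_1=w_2=w_3$.
\item[(R3)] Let $N\geq4$ and let $D\subseteq Y$ be any prime divisor, with
local equation $f$. Then $fA^\sigma$ has no pole along $D$, and on $D$
\begin{equation}\label{eq:res}
fA^\sigma=\sum_{J:\;Q_J|_D=0}\;\frac f{Q_J}\;\sum_{\zeta=\pm}
A^{(\sigma_J,\zeta)}\star A^{(-\zeta,\sigma_{J^c})}.
\end{equation}
In particular $A^\sigma$ has no pole along $D$ if there is no such channel $J$.
\item[(R4)] The family is invariant under all permutations of the legs.
\end{itemize}
\end{definition}

This is \cite[Definition 10.8]{nr} written in spinors; Appendix \ref{app:dict}
proves that the two agree. Multiplying each $A^\sigma$ by
$\lambda^{N-2}\mu^{N^+-N^-}$, with $\lambda,\mu\in\C^\times$, preserves these
properties and multiplies $c_\pm$ by $\lambda\mu^{\pm1}$. We call this a change
of normalization.

\begin{theorem}[Uniqueness]\label{thm:unique}
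A family satisfying (R1), (R2), (R3) is determined by $c_+$ and $c_-$, and it
also satisfies (R4). In particular, any two recursive amplitudes differ by a
change of normalization.
\end{theorem}
\begin{proof}
Let $N\geq4$ and suppose two such families agree for fewer than $N$ legs. By
(R3) their difference at $N$ legs has no poles. By (R1) it has negative degree
in $y$. So it is zero by Lemma \ref{lem:vanish}.

For three legs, (R4) follows from (R2): where $v_1=v_2=v_3$ we have
$[12]=[23]=[31]$, so $[12]^hU$ is symmetric, and likewise on $Y^-$. Assume (R4)
for fewer than $N$ legs. Then the summand for $J$ in \eqref{eq:res} does not
depend on the order of the legs. It is also unchanged when $J$ and $J^c$ are
exchanged, since this only reverses $\zeta$ and the sign of $w_0$, and $2h$ is
even. So the family and any permutation of it have the same residues at $N$
legs, and Lemma \ref{lem:vanish} applies again.
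\end{proof}

Now let $\gx$ be admissible. On $Y$ we have $k_{\nn}=-v_Nw_N^T$. Regard
$v_i^{2h}$ as an element of $H^1(\Gamma_+)$ and $w_i^{2h}$ as an element of
$H^1(\Gamma_-)$. Define $A^\sigma$ to be the matrix entries of \eqref{eq:B}:
\begin{equation}\label{eq:A}
\mathcal B(x_1^{2h}\otimes e_1,\ldots,x_n^{2h}\otimes e_n)
=\sum_{\sigma_N=\pm}y_N^{2h}\otimes A^\sigma(e_1,\ldots,e_n,-).
\end{equation}

\begin{theorem}[Existence]\label{thm:exists}
For every admissible dgLa, the $A^\sigma$ in \eqref{eq:A} are rational
functions, independent of all choices in \eqref{eq:bg}, and they satisfy (R1)
and (R3). They form a recursive amplitude if $h=2$, or if $h=1$ and
$[[\ux,\ux],\ux]\neq0$. In the remaining case they form a recursive amplitude
if and only if (R4) holds for $N=3$.
\end{theorem}
\begin{proof}
Independence is Theorem \ref{thm:gauge}. Near any point where all $k_i$ and
$k_J$ are nonzero, we may therefore use $R$ at each input, \eqref{eq:prop} on
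each internal line and $\delta L$ at the output, with $R,L,s$ chosen separately
for each line. This shows that $A^\sigma$ is rational, and regular there apart
from the explicit factors $1/Q_J$. Property (R1) follows from \eqref{eq:A},
because $\mathcal B$ is multilinear and has degree $6-2N$ in the momenta.
\step

\emph{Residues.}
Let $N\geq4$ and let $D$ be a prime divisor. By Lemma \ref{lem:polar}(b), the
expansion just described is valid at a general point of $D$. Each tree has at
most one internal line $J$ with $Q_J|_D=0$. For $N\geq5$ this is
Lemma \ref{lem:polar}(c), and for $N=4$ a tree has only one internal line. By
Lemma \ref{lem:polar}(a), $fA^\sigma$ has no pole. Its value on $D$ is the sum,
over these $J$ and over all trees containing $J$, of the tree with $G_J$
replaced by $(f/Q_J)\,R\,\delta L$.

A tree containing $J$ is a pair of trees, one below and one above that line.
The lower trees, followed by $\delta L$, add up to $\mathcal B((a_i)_{i\in J})$.
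The map $R$ makes this an input of the upper trees. So on $D$,
\[
f\,\mathcal B(a_1,\ldots,a_n)=\sum_{J:\;Q_J|_D=0}\frac f{Q_J}\,
\mathcal B\Big(\mathcal B\big((a_i)_{i\in J}\big),(a_i)_{i\in\nn-J}\Big).
\]
In \eqref{eq:A}, an output with sign $\zeta$ is an input with sign $-\zeta$.
Taking matrix entries therefore gives (R3).
\step

\emph{Three legs.}
On $Y^+$ take $v_1=v_2=v_3$ and $[12]\neq0$. The Lorentz group is transitive on
such points with a given value of $[12]$. By (A3), $A^\sigma$ is therefore $U$
times a function of $[12]$. By (R1), scaling all $v_i$ by $\lambda$ multiplies
$A^\sigma$ by $\lambda^{2h(N^--1)}$, so $A^\sigma=0$ unless $N^-=1$. In that
case scaling all $w_i$ multiplies it by $\lambda^{2h}$, so
$A^\sigma=c^\sigma[12]^hU$ for a constant $c^\sigma$. Symmetry in the two
inputs and the nonvanishing in (A3) give
\[
c:=c^{-++}=c^{+-+}\neq0.
\]
Set $c'=c^{++-}$. The same discussion applies to $Y^-$, with $v,w$ exchanged and
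all signs reversed. So (R2) is equivalent to (R4) for $N=3$, and by
Theorem \ref{thm:unique} it implies (R4) for all $N$. It remains to show $c'=c$
if $h=2$ or $[[\ux,\ux],\ux]\neq0$; the proof for $Y^-$ is the same.
\step

\emph{Four legs.}
Let $\sigma={-}{+}{+}{+}$. The two factors of a product in \eqref{eq:res} have
two minus signs between them. If both are nonzero then each has one minus sign
and is evaluated on $Y^+$, so all four $v_i$ are proportional. Hence $A^\sigma$
can have a pole only along the closure $D$ of the locus $\rank v=1$. This is a
prime divisor by the proof of Lemma \ref{lem:irr}. So $Q_{12}A^\sigma$ has no
poles and has degree $-2h$ in $y$. By Lemma \ref{lem:vanish}, $A^\sigma=0$.

We now evaluate the right hand side of \eqref{eq:res} on $D$. Let $(i,j,l)$ run
through the cyclic permutations of $(1,2,3)$. Momentum conservation gives
$\ab{ij}[j4]+\ab{il}[l4]=0$, so $f=\ab{ij}/[l4]$ does not depend on $l$. We have
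$Q_{ij}=fp_l$ with $p_l=[ij][l4]$, and no $p_l$ vanishes on $D$. So $f$ is a
local equation of $D$. At points with $v_1=\ldots=v_4$, the channel $\{i,j\}$
contributes two three-leg constants times
\[
T_l=p_l^{h-1}\,\big(U(e_i,e_j,-),\,U(-,e_l,e_4)\big).
\]
The product of the constants is $c^2$ for the channels $\{1,2\}$ and $\{1,3\}$,
and $c'c$ for $\{2,3\}$. Hence
\[
cc'\,T_1+c^2(T_2+T_3)=0.
\]
On the other hand $T_1+T_2+T_3=0$. For YM this is the Jacobi identity, since
$T_l=([[e_i,e_j],e_l],e_4)$. For GR it is the identity
$[23][14]+[31][24]+[12][34]=0$. Therefore $c(c'-c)T_1=0$. Since $T_1\neq0$ if
$h=2$ or $[[\ux,\ux],\ux]\neq0$, we conclude that $c'=c$.
\end{proof}

\begin{remark}[The YM dgLa is not exceptional]
The dgLa that describes YM in \cite{nr} has the form $\ax\otimes\ux$. Here $\ax$
is a fixed commutative differential graded algebra, the isomorphisms in (A2)
come from $\ax$, and $\ax\otimes\ux$ is admissible for every $\ux$. For any
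family of this form, the constants $c$ and $c'$ depend only on $\ax$. Taking
$\ux=\mathfrak{sl}_2$ shows that $c=c'$. So its brackets form a recursive
amplitude for every $\ux$, including two-step nilpotent ones.
\end{remark}

%======================================================================
\appendix
\section{From spinors to sheaves}\label{app:dict}

In \cite{nr}, amplitudes live on the image $X$ of $Y$ under
$(v,w)\mapsto(k_1,\ldots,k_N)$. For $N\geq4$ let $Z\subseteq X$ be the set of
points that lie on at least two irreducible components of
$\bigcup_J\{Q_J=0\}$. It has codimension at least two. The amplitude $B^\sigma$
of \cite{nr} is a section over $X-Z$, with at most simple poles along these
components, of the sheaf
\[
\operatorname{im}\big(S^{2h}k_1^{\sigma_1}\otimes\cdots\otimes
S^{2h}k_N^{\sigma_N}\big)\otimes\ux^{\otimes N},
\qquad k^+=k,\quad k^-=k^T.
\]
Let $X^\circ\subseteq X$ be the open set where all $k_i\neq0$. Over $X^\circ$
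the map $Y\to X$ is a principal bundle for the torus $(\C^\times)^N$ in (R1),
and the image above is the line bundle spanned by $\bigotimes_iy_i^{2h}$.

\begin{lemma}[The complement of $Z$]
The set $X-Z$ is smooth and contained in $X^\circ$.
\end{lemma}
\begin{proof}
Suppose $k_i,k_j$ are linearly dependent at $q\in X$. Then $q$ has a lift to
$Y$ with $\ab{ij}=[ij]=0$. This lift lies on a component of $\ab{ij}=0$ and on
a component of $[ij]=0$. These are torus invariant prime divisors. They are
distinct by Lemma \ref{lem:polar}(a), and they meet the preimage of $X^\circ$ by
(b). The closures of their images are two components of $Q_{ij}=0$ through
$q$, so $q\in Z$. Thus over $X-Z$ the momenta are pairwise independent. In
particular they are nonzero and $v$ or $w$ has rank two, and
Lemma \ref{lem:irr} applies.
\end{proof}

Every prime divisor of $Y$ meets the preimage of $X^\circ$, hence that of
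$X-Z$. By the lemma, the formula
\[
B^\sigma=A^\sigma\cdot y_1^{2h}\otimes\cdots\otimes y_N^{2h}
\]
is therefore a bijection between the sections above and the rational functions
on $Y$ with the torus weights in (R1) and the poles allowed by (R3).

The remaining conditions in \cite[Definition 10.8]{nr} translate as follows.
The degree of $B^\sigma$ in the momenta is $2hN-2h-2(N-3)$, which is the second
half of (R1). Fusion is defined by $v_0^{2h}\otimes w_0^{2h}\mapsto1$ and the
form on $\ux$, so it is the product $\star$. The residue condition is an
identity of sections along a prime divisor; it can be checked at a general
point, where it is \eqref{eq:res}. The three-leg sections are given by the
formulas in (R2), and permutation invariance is (R4).

Finally, \cite[Theorem 10.16]{nr} turns a bracket into a section using the same
pairing and the inverse of $\dot d/\dot Q$. By Lemma \ref{lem:hom} this is
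\eqref{eq:A}. Any homotopy data at a point of $X-Z$, in the sense of that
theorem, give propagators and representatives on a dense open set. By
Theorem \ref{thm:gauge} the resulting local section equals $B^\sigma$ on that
set, hence wherever it is defined.

\section{A two-step nilpotent example}\label{app:nil}

This appendix is not needed for the proofs. It shows that the exception in
Theorem \ref{thm:exists} cannot be dropped.

Let $h=1$ and $\ux=\ux_1\oplus\ux_2$ with $\ux_1=\ux_2=\C^3$. The bracket is the
cross product $\ux_1\otimes\ux_1\to\ux_2$, with $\ux_2$ central. The invariant
form pairs $\ux_1$ with $\ux_2$ by the dot product.

Let $\Omega=\bigwedge(\C^2\otimes\C^2)$ with differential $k\wedge-$. Let
$\Omega^2_+$ be spanned by the $(v\otimes w)\wedge(v\otimes w')$, and
$\Omega^2_-$ by the $(v\otimes w)\wedge(v'\otimes w)$. Then
$I_\pm=\Omega^2_\pm\oplus\Omega^3\oplus\Omega^4$ are differential ideals with
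$I_+\wedge I_-=0$. We have $I_\pm[1]\simeq\Gamma_\pm$, since the representations
agree and the equivariant differentials are unique up to scalars. Set
$W_\pm=\Omega/I_\pm$. The connecting map $\partial:W_\pm\to I_\pm[1]$ is an
equivariant chain map, linear in $k$. It is a homotopy equivalence near every
$k\neq0$, because $\Omega$ is contractible there.

For $\alpha\in W_\mp$ and $\beta\in W_\pm$ the product
$\alpha\wedge\partial\beta\in I_\pm[1]$ is well defined. With the usual sign for
the shift, it is a chain map. Extend it by zero on $W_\pm\otimes W_\pm$ and let
$m$ be its graded symmetrization. Define
\[
\gx_k=(W_+\oplus W_-)\otimes\ux_1\;\oplus\;(I_+\oplus I_-)[1]\otimes\ux_2,
\qquad[\alpha\otimes e,\beta\otimes e']=m(\alpha,\beta)\otimes[e,e'],
\]
with the second summand central. All double brackets vanish, so this is a dgLa
whose minimal model brackets are zero for $n\geq3$. It satisfies (A1) and (A2).
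The bracket for $n=2$ is Lorentz invariant and is a tensor product with the
bracket of $\ux$. It has degree $-1$, because $\alpha$ scales like $1/k$ when
$\partial\alpha$ is fixed.

For the nonvanishing in (A3), take $k_i=v\otimes w_i$ with $w_1+w_2+w_3=0$ and
$[12]\neq0$. Set $\alpha_i=v'\otimes w_i$ with $v,v'$ independent, so that
$k_i\wedge\alpha_i\in\Omega^2_-$. Then $\alpha_1$ is a cocycle of $W_-$ at
$k_1$, and $k_1\wedge k_2$ is a cocycle of $I_+$ at $k_2$. Their product is not
exact in $I_+$ at $k_1+k_2=-k_3$. Indeed, wedging with $\alpha_3$ kills
$k_3\wedge\Omega^2_+$, whereas
$\alpha_1\wedge k_1\wedge k_2\wedge\alpha_3\neq0$. The other component is
nonzero by symmetry.

So $\gx$ is admissible and $A^{+-+}\neq0$. But $m$ vanishes on $W_-\otimes W_-$,
so $A^{++-}=0$ and (R4) fails.

%======================================================================
\end{document}
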